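\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eB}{\varepsilon_{\rm B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Finite-Temperature Equation of State of Fermions on the Bose Side of the 2D BEC-BCS Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the finite-temperature equation of state of the two-dimensional Fermi gas with zero-range attraction in the limit of strong binding, starting from the fermionic Hamiltonian and bounding every error in the thermodynamic limit. The free energy is that of an ideal Bose gas of dimers plus an explicit interaction term. The result holds uniformly from arbitrarily low temperatures into the normal regime. It also determines the maximum of the density $n/n_0$ normalized by the ideal Fermi gas. For $\beta\eB\to\infty$ the maximum has height $(2/e)\ln(\beta\eB)\,e^{\beta\eB/2}$ and lies at $\beta\mu=-\beta\eB/2+1$. This corrects the height $2e^{\beta\eB/2}$ and the position $-\beta\eB/2+\ln2$ inferred from experiment.
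\end{abstract}

\maketitle

Pairs of fermions act as bosons in systems as different as superconductors, exciton fluids, and molecular gases. Ultracold atoms allow one to follow the emergence of this behavior, since the pair size can be tuned from far above to far below the interparticle distance. In two dimensions (2D) a bound state with energy $-\eB$ exists for every attraction, and the interaction between pairs decreases only logarithmically with their size.

The equation of state (EOS) of the 2D Fermi gas was measured by Boettcher et al.\ \cite{Boettcher} across the BEC-BCS crossover, and by Fenech et al.\ \cite{Fenech} in the normal phase. On the Bose side, the data of Ref.~\cite{Boettcher} agree with simulations of bosons. In the crossover they show a pronounced maximum of $n/n_0$, which was described for large $\beta\eB$ by the height $2e^{\beta\eB/2}$ and the position $\beta\mu\simeq-\beta\eB/2+\ln 2$. Finite-temperature theory rests on the virial expansion \cite{Ngam}, Luttinger--Ward theory \cite{Bauer}, and Quantum Monte Carlo (QMC) simulations \cite{Anderson,HeShiZhang}. The bosonic description of dimers is supported by four-body scattering theory \cite{Petrov}, ground-state QMC \cite{Bertaina,Shi}, and fluctuation theory \cite{He}. On the rigorous side, Goto \cite{Goto} recently proved stability of the zero-range gas, which in 2D gives $H\geq-N\eB/2$, and obtained the low-density ground-state energy in 3D to the order of the binding energy. To our knowledge, neither the entropy of the dimers nor their interaction free energy has been obtained from the fermionic Hamiltonian with controlled errors.

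In this Letter, we obtain both in 2D. We prove an operator inequality that compares the Fermi gas with bosonic hard disks for all particle numbers and volumes. It yields the fermionic free energy with the same accuracy as the two-sided bounds known for elementary bosons \cite{DMS,MS}, and from it the asymptotic law for the maximum of $n/n_0$. The proofs are given in the supplemental material (SM).

We consider two species of fermions with mass $M$, common chemical potential $\mu$, and a zero-range interaction with $\eB=\hbar^2/(Ma_{\rm 2D}^2)$ \cite{DFT}. Let $P(\mu,T)$ be the pressure in the thermodynamic limit, $n=\partial P/\partial\mu$ the density, and $f(n,T)=\sup_\mu(\mu n-P)$ the free energy density. Where a derivative does not exist, our statements hold for both one-sided derivatives. As in Ref.~\cite{Boettcher} we write $\tilde\mu=\mu+\eB/2$, $\lambda_T^2=2\pi\hbar^2\beta/M$, and $n_0=2\lambda_T^{-2}\ln(1+e^{\beta\mu})$. The dimer variables are $n_{\rm d}=n/2$, $\mu_{\rm d}=2\tilde\mu$, and $\lambda_{\rm d}^2=\lambda_T^2/2$. The state of the gas is specified by
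\begin{align}
 D=n_{\rm d}\lambda_{\rm d}^2=\frac{T_{\rm F}}{2T},\qquad L=\ln\frac{1}{n_{\rm d}a_{\rm 2D}^2}=\ln(4\pi)-2\ln(k_{\rm F}a_{\rm 2D}).
\end{align}

\textit{Bose EOS.}---Our main result is the following. Fix any $D_0>0$. As $L\to\infty$, uniformly for $D\geq D_0$,
\begin{align}
 \label{main} f(n,T)=-n_{\rm d}\eB+f_{\rm id}+\frac{\pi\hbar^2n_{\rm d}^2}{ML}\Bigl(2-\Bigl[1-\frac{\ln L}{D}\Bigr]_+^2\Bigr)\Bigl\{1+O\Bigl(\frac{\ln\ln L}{\ln L}\Bigr)\Bigr\}.
\end{align}
Here $[y]_+=\max(y,0)$, and $\beta\lambda_{\rm d}^2f_{\rm id}=D\ln(1-e^{-D})-{\rm Li}_2(1-e^{-D})$ describes the ideal Bose gas. For elementary bosons the last two terms were established by Deuchert, Mayer, and Seiringer \cite{DMS,MS}. What is new in Eq.~(\ref{main}) is its validity for the attractive Fermi gas.

The interaction term corresponds to the coupling $\tilde g=4\pi/L$. For $D<\ln L$ it has the Hartree--Fock form used for thermometry in Ref.~\cite{Boettcher}, including the exchange factor of two. For $D\gg\ln L$ this factor is reduced to one.

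\textit{Low-temperature EOS.}---If $L\to\infty$ and $(T/T_{\rm F})\ln L\to0$, Eq.~(\ref{main}) and the convexity of $f$ give
\begin{align}
 \label{TF} \frac{\tilde\mu}{\varepsilon_{\rm F}}=-\frac{1+o(1)}{4\ln(k_{\rm F}a_{\rm 2D})}.
\end{align}
The ground-state formula of the Bose gas \cite{Schick,LY} thus applies to the fermions in this whole range of temperatures. In the Bose limit this justifies the temperature-independent Thomas--Fermi slope used in Ref.~\cite{Boettcher}.

\textit{Maximum of the EOS.}---Let $\nu=\beta\mu_{\rm d}$. As $\beta\eB\to\infty$, the curves $n/n_0$ collapse onto a single function,
\begin{align}
 \label{shape} \frac{n/n_0}{\ln(\beta\eB)\,e^{\beta\eB/2}}\ \longrightarrow\ [\nu]_+\,e^{-\nu/2},
\end{align}
uniformly for all real $\nu$. Consequently the global maximum obeys
\begin{align}
 \label{peak} \Bigl(\frac{n}{n_0}\Bigr)_{\rm max}=\Bigl(\frac2e+o(1)\Bigr)\ln(\beta\eB)\,e^{\beta\eB/2},\qquad (\beta\mu)_{\rm max}=-\frac{\beta\eB}{2}+1+o(1).
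\end{align}
The height $2e^{\beta\eB/2}$ of Ref.~\cite{Boettcher} follows from evaluating the Boltzmann gas of dimers at $\tilde\mu=0$. The actual maximum occurs at $D\simeq\ln(\beta\eB)$, where the dimers are degenerate and their density is limited by their repulsion. The two heights coincide at $\beta\eB=e^e\approx15$, which is comparable to the largest value among the measured curves. Equation~(\ref{peak}) therefore corrects the extrapolation of these data and is not in conflict with them.

\textit{From fermions to bosons.}---An upper bound on $f$ follows from placing dimers inside hard disks. For the lower bound one has to control all states, including those with overlapping or broken pairs. We first bound $H+N\eB/2$ from below by a sum of squares. The anticommutation relations then show that this sum controls the position dependence of the contact amplitude. The result is a many-body Hardy inequality,
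\begin{align}
 \label{hardy} H+\frac{N\eB}{2}\geq c\,\eB\sum_{s=1}^N w\Bigl(\frac{d_s}{a_{\rm 2D}}\Bigr),\qquad w(r)=\frac{1}{(r+2)^2\ln^2(r+2)},
\end{align}
where $d_s$ is the distance from atom $s$ to the nearest atom of the same species and $c>0$ is a universal constant. It expresses the Pauli repulsion of dimers at any particle number. We then separate isolated pairs from all other atoms with a cutoff that is linear in $\ln\ln r$. Its cost is a fraction $O(1/\ln^2L)$ of the right-hand side of Eq.~(\ref{hardy}). The isolated pairs form a gas of hard disks, and the remaining atoms are gapped.

In summary, we have derived the finite-temperature EOS of the 2D Fermi gas in the Bose limit and the law for its density maximum. These results are asymptotic and the convergence is slow, so they do not provide error bars at the couplings of present experiments. They concern the strictly 2D model. Their accuracy does not resolve the dimer-dimer scattering length or the fluctuation region around the superfluid transition \cite{PS}.

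\clearpage

\section{Supplemental Material}

We use units $\hbar^2/2M=k_{\rm B}=a_{\rm 2D}=1$. Then $\eB=2$, $\lambda_{\rm d}^2=2\pi\beta$, and a dimer has kinetic energy $p^2/2$. We write $\omega=1-\Delta$ and $\dG(h)=\sum_ih_i$. Constants $c,C>0$, and those implied by $\lesssim$, are universal, except that they may depend on $D_0$ where it appears.

\section{Zero-range model and sum of squares}

We first fix the model and then bound its energy by a sum of squares. Let $a_x$ and $b_x$ annihilate the two species, and let $a(f)=\int f(x)a_x\dd x$ for real $f$, so that $\|a(f)\|=\|f\|_2$. Let $\cE(\Psi)$ be the quadratic form of $\tilde H=H+N$, and put $\tilde H_0=\dG(\omega)$. At fixed particle numbers the standard definition \cite{DFT} (see also Eqs.~(1.2)--(1.7) of Ref.~\cite{Goto}) is
\begin{align}
 \label{form} \Psi=\Psi_{\rm r}+\tilde H_0^{-1}V\zeta,\qquad V\zeta=\int\dd x\,a_x^\dagger b_x^\dagger\zeta_x,\qquad \cE(\Psi)=\langle\Psi_{\rm r},\tilde H_0\Psi_{\rm r}\rangle+\langle\zeta,\Phi\zeta\rangle .
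\end{align}
Here $\Psi_{\rm r}\in H^1$, and the contact amplitude $\zeta_x$ is a state of the other $N-2$ atoms. The diagonal part of $\Phi$ is $(8\pi)^{-1}\ln[(q^2/2+2+S)/2]$, where $q$ is the momentum of the pair and $S$ is the value of $\tilde H_0$ for the other atoms. The off-diagonal part consists of the terms of $-V^\dagger\tilde H_0^{-1}V$ that connect different pairs, and is bounded. A square box $\Lambda$ is imposed by restricting the support of $\Psi$.

We need three standard properties. First, the form of $H$ decreases when $\eB$ increases. Second, the interaction of two atoms can be omitted if $\Psi$ vanishes whenever they are close, since their contact amplitude is then zero. Third, for real Lipschitz functions with $\sum_j\chi_j^2=1$,
\begin{align}
 \label{ims} \sum_j\cE(\chi_j\Psi)\leq\cE(\Psi)+\Bigl\langle\sum_j|\nabla\chi_j|^2\Bigr\rangle_\Psi ,
\end{align}
where the left-hand side is evaluated for labelled particles. This IMS formula is an equality for pair potentials \cite{CFKS}. It passes to the zero-range model because the latter is their norm resolvent limit \cite{GH}, which implies $\Gamma$-convergence of the forms.

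\textbf{Statement.} Let $h=h_{t,x}=e^{-t\omega}\delta_x$ and $\xi=\zeta/2$. For all $\Psi$ in the form domain,
\begin{align}
 \label{sos} \cE(\Psi)\geq2\int\!\dd x\int_0^\infty\!\!\dd t\,\Bigl(\|a(\omega h)\Psi-b^\dagger(h)\xi_x\|^2+\|b(\omega h)\Psi+a^\dagger(h)\xi_x\|^2+\|a(h)\xi_x\|^2+\|b(h)\xi_x\|^2\Bigr).
\end{align}
The bound $\cE\geq0$ is due to Goto \cite{Goto}, who used spin-reflection positivity. What we need is the remainder in Eq.~(\ref{sos}).

\textbf{Proof.} Let $Q_\tau$ be the right-hand side with the integral restricted to $t>\tau$. We expand the squares using $\|b^\dagger(h)\xi\|^2+\|b(h)\xi\|^2=\|h\|^2\|\xi\|^2$ and the same identity for $a$. Since $\omega h=-\partial_th$, the cross terms add up to $2{\rm Re}\,\partial_t\langle b(h)a(h)\Psi,\xi_x\rangle$. Hence
\begin{align}
 Q_\tau=\langle\dG(\omega e^{-2\tau\omega})\rangle_\Psi-2{\rm Re}\int\dd x\,\langle b(h_{\tau,x})a(h_{\tau,x})\Psi,\zeta_x\rangle+\|\zeta\|^2\int\frac{\dd^2k}{(2\pi)^2}\frac{e^{-2\tau\omega(k)}}{2\omega(k)}.
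\end{align}
Insert Eq.~(\ref{form}) with Schwartz functions $\Psi_{\rm r}$ and $\zeta$, and let $\tau\to0$. By dominated convergence, the term quadratic in $\Psi_{\rm r}$ tends to $\langle\Psi_{\rm r},\tilde H_0\Psi_{\rm r}\rangle$, the mixed terms cancel, and the terms connecting different pairs tend to the off-diagonal part of $\Phi$.

For the diagonal part put $\omega_\pm=\omega(q/2\pm k)$ and $E=\omega_++\omega_-+S$. Let $S_\tau$ be the value of $\dG(\omega e^{-2\tau\omega})$ for the other atoms. The multiplier of $|\zeta|^2$ is
\begin{align}
 \int\frac{\dd^2k}{(2\pi)^2}\Bigl[\frac{\omega_+e^{-2\tau\omega_+}+\omega_-e^{-2\tau\omega_-}+S_\tau}{E^2}-\frac{2e^{-\tau(\omega_++\omega_-)}}{E}+\frac{e^{-2\tau\omega(k)}}{2\omega(k)}\Bigr].
\end{align}
The leading terms at large $k$ cancel. Uniformly in $\tau$, the integrand is bounded by $(1+|k|)^{-3}$ times a polynomial in $|q|$ and $S$. The limit is the integral of $1/(2\omega)-1/E$, which is the diagonal part of $\Phi$. Thus $Q_\tau$ increases to $\cE$ for Schwartz data. The inequality $Q_\tau\leq\cE$ extends to the whole form domain by continuity, and Eq.~(\ref{sos}) follows.

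\section{Repulsion between dimers}

We now prove Eq.~(\ref{hardy}) in a version that allows for fixed obstacles.

\textbf{Statement.} Let $R\geq2$, let $Z\subset\mathbb R^2$ be finite, and let $\Psi$ vanish whenever an atom is closer than $R$ to $Z$. Let $d_s$ be the distance from atom $s$ to the nearest point of $Z$ or other atom of its own species. Let $N_R$ count the atoms that have no atom of the other species closer than $R/2$. Then
\begin{align}
 \label{lemA} \Bigl\langle\sum_sw(d_s)+N_R\Bigr\rangle&\lesssim\cE+e^{-R/2}\langle N\rangle,\\
 \label{lemB} \langle\dG(\sqrt\omega)\rangle&\lesssim\cE+\langle N\rangle.
\end{align}
For $Z=\emptyset$ the bound on $\sum_sw(d_s)$ holds without the last term, which is Eq.~(\ref{hardy}).

\textbf{Notation.} For families of vectors we write $F_x\approx F'_x$ if $\int\|F_x-F'_x\|^2\dd x\lesssim\cE$. This relation is preserved by uniformly bounded operators. When a second point $y$ appears, the shift $y-x$ is held fixed and the bound is uniform for $|y-x|\leq r_0$. The constant $r_0\leq1$ is chosen below.

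Take a smooth nonincreasing $g$ with $g=1$ on $[0,1]$ and $g=0$ on $[2,\infty)$. Define the orbitals $u=-\int g'h_t\dd t$ and $v=\int gh_t\dd t$, with a subscript indicating their center. They are square integrable with Gaussian tails, and
\begin{align}
 \omega v=\delta-u,\qquad \omega u=-\int g''h_t\,\dd t .
\end{align}
For $f\in\{u,\omega u,v\}$, Eq.~(\ref{sos}) and the Cauchy--Schwarz inequality in $t$ give
\begin{align}
 \label{rel} a(\omega f_x)\Psi\approx b^\dagger(f_x)\xi_x,\qquad b(\omega f_x)\Psi\approx-a^\dagger(f_x)\xi_x,\qquad a(f_x)\xi_x\approx0\approx b(f_x)\xi_x .
\end{align}
In particular,
\begin{align}
 \label{xi} \|u\|^2\xi_x\approx b(u_x)b^\dagger(u_x)\xi_x\approx b(u_x)a(\omega u_x)\Psi,\qquad\text{so}\qquad \int\|\xi_x\|^2\dd x\lesssim\cE+\langle N\rangle .
\end{align}

\textbf{Displaced orbitals.} We first extend the last relation in (\ref{rel}) to orbitals that are not centered at the contact point. By (\ref{rel}), $b(u_x)b(\omega u_x)\Psi\approx a^\dagger(u_x)b(u_x)\xi_x\approx0$. Applying $a(\omega f_y)$ with $f\in\{u,\omega u\}$ gives $b(u_x)b(\omega u_x)b^\dagger(f_y)\xi_y\approx0$. The operator in this relation equals
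\begin{align}
 b(\varphi)+b^\dagger(f_y)b(u_x)b(\omega u_x),\qquad \varphi=\langle\omega u_x,f_y\rangle u_x-\langle u_x,f_y\rangle\omega u_x .
\end{align}
Multiplying by $b(f_y)b^\dagger(f_y)$ removes the second term. Since $\varphi\perp f_y$, the first becomes $b(\varphi)[\|f\|^2-b^\dagger(f_y)b(f_y)]$. As $b(f_y)\xi_y\approx0$, we obtain $b(\varphi)\xi_y\approx0$.

At $y=x$ the two choices of $f$ give linearly independent $\varphi$, because the Gram determinant of $u$ and $\omega u$ is nonzero. We choose $r_0$ such that this determinant and $\langle u_x,\omega u_y\rangle$ stay away from zero for $|x-y|\leq r_0$. The same argument applies with the species exchanged. Therefore
\begin{align}
 \label{key} a(f_x)\xi_y\approx0\approx b(f_x)\xi_y,\qquad f\in\{u,\omega u\}.
\end{align}

\textbf{Slow variation.} From (\ref{rel}) and (\ref{key}) we have
\begin{align*}
 a(\omega u_y)b(\omega u_x)\Psi&\approx-a(\omega u_y)a^\dagger(u_x)\xi_x\approx-\langle u_x,\omega u_y\rangle\xi_x,\\
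 b(\omega u_x)a(\omega u_y)\Psi&\approx b(\omega u_x)b^\dagger(u_y)\xi_y\approx\langle u_x,\omega u_y\rangle\xi_y .
\end{align*}
The left-hand sides add up to zero, so
\begin{align}
 \label{slow} \xi_x\approx\xi_y .
\end{align}

\textbf{Exclusion.} Let $I_x$ be the indicator that an $a$-atom lies within $r_0$ of $x$. It commutes with $b(u_x)$ and is bounded by the number of such atoms. By (\ref{xi}),
\begin{align}
 \int\|I_x\xi_x\|^2\dd x\lesssim\cE+\int\dd x\int_{|y-x|\leq r_0}\dd y\,\|a_y\,a(\omega u_x)\Psi\|^2 .
\end{align}
We insert $a_y=a(\omega v_y)+a(u_y)$. Up to signs, (\ref{rel}) turns the two terms into $b^\dagger(v_y)a(\omega u_x)\xi_y$ and $b^\dagger(u_x)a(u_y)\xi_x$. Both are $\approx0$ by (\ref{key}), so $I_x\xi_x\approx0$.

For $x$ within $r_0$ of $Z$ we use (\ref{xi}) together with $\|a(f_x)\Psi\|^2\leq\|f\|_1\int|f_x(y)|\,\|a_y\Psi\|^2\dd y$. Only the tail of $\omega u$ beyond $R-r_0$ contributes. Let $d(x)$ be the distance from $x$ to $Z\cup X$, where $X$ is the set of positions of the remaining $a$-atoms. We have shown
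\begin{align}
 \label{hole} \int\|1(d(x)\leq r_0)\,\xi_x\|^2\dd x\lesssim\cE',
\end{align}
where $\cE'=\cE+e^{-R}\langle N\rangle$ in general and $\cE'=\cE$ for $Z=\emptyset$.

\textbf{Hardy inequality.} Let $F(x;X)$ be the norm of $\xi_x$ with respect to the coordinates of the $b$-atoms. Let $\bar F$ be its convolution in $x$ with a smooth probability density supported within radius $r_0$. By (\ref{slow}), the integrals of $|F-\bar F|^2$ and $|\nabla_x\bar F|^2$ over $x$ and $X$ are $\lesssim\cE$.

At fixed $X$ we decompose the plane into the Voronoi cells of $Z\cup X$ and integrate along rays, as in Refs.~\cite{Dyson,LY}. On a ray of length $l>r_0$,
\begin{align}
 \int_{r_0}^lw(r)\bar F^2\,r\dd r\lesssim\int_{r_0/2}^l(\partial_r\bar F)^2\,r\dd r+\int_{r_0/2}^{r_0}\bar F^2\,r\dd r .
\end{align}
Indeed, with $t=\ln(r/r_0)$ we have $w\,r\dd r\lesssim\dd t/(1+t)^2$. The one-dimensional Hardy inequality then bounds the contribution of $\bar F-\bar F(r_0)$, and $\bar F(r_0)^2$ is bounded by the integrals over $[r_0/2,r_0]$. Since $w\leq1$, summing over the cells and using (\ref{hole}) gives
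\begin{align}
 \label{hxi} \int\|w(d(x))^{1/2}\xi_x\|^2\dd x\lesssim\cE' .
\end{align}

\textbf{Return to the atoms.} Let $G=\omega^{-1}\delta=K_0/2\pi$. Since $\delta=\omega v+G*\omega u$ and $\int G=1$, Eq.~(\ref{rel}) gives
\begin{align}
 \label{back} a_x\Psi\approx b^\dagger(v_x)\xi_x+\int\dd z\,G(z)\,b^\dagger(u_{x+z})\xi_{x+z}.
\end{align}
The $a$-atoms contribute $\int\|w(d(x))^{1/2}a_x\Psi\|^2\dd x$ to $\langle\sum_sw(d_s)\rangle$. The weight commutes with $b^\dagger$ and satisfies $w(d(x))\lesssim(1+|z|)^4w(d(x+z))$. As $G$ decays like $e^{-|z|}$, Eqs.~(\ref{hxi}) and (\ref{back}) bound this contribution by $C\cE'$.

The $a$-atoms contribute $\int\|\Pi_xa_x\Psi\|^2\dd x$ to $\langle N_R\rangle$, where $\Pi_x$ projects onto configurations with no $b$-atom closer than $R/2$ to $x$. Only the part of $f$ outside this disk enters $\Pi_xb^\dagger(f)$. Hence $\|\Pi_xb^\dagger(u_{x+z})\|\lesssim e^{|z|/2-R/4}$, and likewise for $v$. By (\ref{xi}) and (\ref{back}) the contribution is $\lesssim\cE+e^{-R/2}\langle N\rangle$. Exchanging the species completes the proof of (\ref{lemA}).

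Finally, we bound $\|a(\omega h)\Psi\|^2$ by twice the first square in (\ref{sos}) plus $2\|h_t\|^2\|\xi_x\|^2$, where $\|h_t\|^2\leq1/(8\pi t)$. We multiply by $\sqrt t$ and integrate over $x$ and $0<t<1$. Since $\int_0^1\sqrt t\,\omega^2e^{-2t\omega}\dd t\geq c\sqrt\omega$, Eq.~(\ref{lemB}) follows from (\ref{xi}).

\section{Mapping to hard disks}

In this section $L$ is an arbitrary large parameter. We set
\begin{align}
 R=L^2,\qquad R'=e^{\sqrt L},\qquad p_*=R'^{-3},\qquad \kappa=cR'^{-3},\qquad \epsilon=CL^{-4},\qquad \alpha=C/\ln^2L .
\end{align}

\textbf{Statement.} Consider bosons in $\Lambda$ with a hard core of diameter $9R$ and an internal coordinate $|r|\leq R$, together with a separate gas of fermionic atoms in $\Lambda$. Let $K=\sum_ip_i^2/2$ be the kinetic energy of the bosons, and $K_>$ its part with $|p_i|>p_*$. Let $H_{\rm int}$ be the sum over the bosons of the relative two-body Hamiltonian plus $\eB$. There is an isometry $J$ from the Fock space of the Fermi gas into this space, conserving $N$ if each boson counts twice, such that
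\begin{align}
 \label{op} (1+\epsilon)\bigl(\tilde H+e^{-R/2}N\bigr)\geq J^\dagger\Bigl[K-\frac\alpha2K_>+H_{\rm int}+\kappa\,\dG(\sqrt\omega)\Bigr]J .
\end{align}
The last term acts on the fermionic atoms.

\textbf{Partition of unity.} For each pair $p$ of unlike atoms let $r_p$ be their distance, $z_p$ their center, and $\ell_p$ the distance from $z_p$ to the nearest other atom. Define
\begin{align}
 \theta_p=\frac\pi2\,\phi_1(r_p)\,\phi_2(\ell_p),\qquad \chi_\cP=\prod_{p\in\cP}\sin\theta_p\prod_{p\notin\cP}\cos\theta_p ,
\end{align}
where $\cP$ runs over all sets of pairs. The function $\phi_1$ falls linearly from 1 to 0 on $[R/2,R]$. The function $\phi_2$ rises from 0 to 1 on $[10R,R']$, linearly in $\ln\ln\ell$. Both are constant elsewhere. Since $\ln\ln R'-\ln\ln(10R)\geq c\ln L$, we have $\phi_2'^2\lesssim w/\ln^2L$.

Call $p$ isolated if $r_p\leq R$ and $\ell_p\geq10R$. Isolated pairs are disjoint, and on the support of $\chi_\cP$ all pairs in $\cP$ are isolated. Moreover, $\sum_\cP\chi_\cP^2=1$ and
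\begin{align}
 \label{err} \sum_\cP|\nabla\chi_\cP|^2=\sum_p|\nabla\theta_p|^2\lesssim\frac{N_R}{R^2}+\frac{W}{\ln^2L},\qquad W=\sum_{p\ \rm isolated}w(\ell_p)\,1(\ell_p\leq R').
\end{align}

The functions $\chi_\cP\Psi$ with $|\cP|=m$ differ only by a relabelling. The $m$-boson component of $J\Psi$ is one of them, multiplied by the square root of their number. It is symmetric under exchange of the pairs, whose centers are more than $9R$ apart. It is antisymmetric within each species of the remaining atoms, which we call the rest. The pairs in $\cP$ interact neither with each other nor with the rest, so
\begin{align}
 \label{split} \cE(\chi_\cP\Psi)=\langle K+H_{\rm int}+\tilde H_{\rm rest}\rangle_{\chi_\cP\Psi}.
\end{align}
By (\ref{lemA}) with $Z=\emptyset$, the first error term in (\ref{err}) has expectation $\lesssim L^{-4}(\cE+e^{-R/2}\langle N\rangle)$. We estimate $W$ separately on the support of each $\chi_\cP$.

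\textbf{Distribution of the error.} Let $Z$ be the set of centers of the pairs in $\cP$, and define $d_s$ within the rest with these obstacles. For $p\in\cP$ let $D_p$ be the distance from $z_p$ to the nearest other point of $Z$. We claim
\begin{align}
 \label{W} W\lesssim W_{\rm d}+\sum_{s\in\rm rest}w(d_s),\qquad W_{\rm d}=\sum_{p\in\cP}w(D_p)\,1(D_p\leq2R').
\end{align}
We use that $w$ decreases and $w(r)\lesssim w(2r)$. An isolated $p\notin\cP$ consists of two atoms of the rest, and at least one of them has $d_s\leq2\ell_p$. If $p\in\cP$ and its nearest other atom belongs to a pair in $\cP$, then $D_p\leq2\ell_p$. If that atom $s$ belongs to the rest, then $d_s\leq\ell_p$.

In the last case at most six pairs share the same $s$. For two of them with $\ell_p\geq\ell_{p'}$ we have $|z_p-z_{p'}|\geq\ell_p-R/2\geq\ell_p-\ell_{p'}/20$. By the law of cosines, the angle $\vartheta$ between them seen from $s$ satisfies $1-\cos\vartheta\geq0.45$, so $\vartheta>56^\circ$. This proves (\ref{W}).

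\textbf{Gap of the rest.} Let $s$ be an atom of the rest with $d_s>2R'$ and with an unlike atom $s'$ of the rest closer than $R/2$. The pair $p=(s,s')$ is not in $\cP$, so $\cos\theta_p\neq0$ forces $\ell_p<R'$. Because $d_s>2R'$, the atom nearest to $z_p$ must belong to the rest and have the species of $s'$. Thus $d_{s'}\leq2R'$. Two such atoms $s$ cannot share the same $s'$, since they would be closer than $R$. With $N_R$ evaluated within the rest, it follows that
\begin{align}
 N_{\rm rest}\leq N_R+2\,\#\{s:d_s\leq2R'\}\leq N_R+\frac{2}{w(2R')}\sum_{s\in\rm rest}w(d_s).
\end{align}
We apply (\ref{lemA}) to the rest at fixed coordinates of the pairs. As $e^{-R/2}\ll R'^{-3}\ll w(2R')$, we get $\langle N_{\rm rest}\rangle\lesssim R'^3\langle\tilde H_{\rm rest}\rangle$. Inserting this into (\ref{lemA}) and (\ref{lemB}) gives
\begin{align}
 \label{rest} \Bigl\langle\sum_{s\in\rm rest}w(d_s)+R'^{-3}\dG(\sqrt\omega)\Bigr\rangle\lesssim\langle\tilde H_{\rm rest}\rangle .
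\end{align}

\textbf{High momenta.} It remains to bound $W_{\rm d}$ without spending the kinetic energy of thermal dimers. The idea of using only high momenta for such a purpose is from Ref.~\cite{LSS}. Let $\psi(z)$ be the wave function as a function of one center, and $d(z)$ the distance to the other centers. Since $\psi=0$ for $d\leq9R$, the Hardy inequality along the rays of the Voronoi cells gives
\begin{align}
 \label{hd} \int_{d\leq l}w(d)|\psi|^2\leq4\int_{d\leq l}|\nabla\psi|^2\qquad\text{for all }l\leq\infty .
\end{align}
For $l=\infty$ this yields $\sum_pw(D_p)\leq8K$.

For $l=2R'$ we write $\psi=(\psi-j*\psi)+j*\psi$, where $j$ is a fixed smooth probability density rescaled to have support radius $\varrho=R'^2$. Because $|1-\hat j(p)|\leq\min(2,\varrho|p|)$, the first part contributes at most $C(R'^{-2}K+K_>)$. For the second we use $|\nabla j*\psi(z)|^2\lesssim\varrho^{-4}\int_{|z'-z|\leq\varrho}|\psi|^2$. After summing over the bosons, its contribution is at most a constant times
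\begin{align}
 \frac{R'^2}{\varrho^4}\sum_{p\neq p'}1(|z_p-z_{p'}|\leq2\varrho)\lesssim\frac{R'^2}{\varrho^2}\sum_p\frac{1(D_p\leq2\varrho)}{D_p^2}\lesssim\frac{L}{R'^2}\sum_pw(D_p).
\end{align}
To verify the first inequality, tile the plane by squares of side $2\varrho$, and let $m$ count the centers with $D_p\leq2\varrho$ in a square. The double sum is $\lesssim\sum_{\rm squares}m^2$. The disks of radius $D_p/2$ are disjoint, so $\sum D_p^2\lesssim\varrho^2$ in each square. The Cauchy--Schwarz inequality then gives $m^2\lesssim\varrho^2\sum D_p^{-2}$. Altogether,
\begin{align}
 \label{Wd} W_{\rm d}\lesssim L^{-4}K+K_> .
\end{align}
Combining (\ref{ims}), (\ref{err})--(\ref{W}), (\ref{rest}), and (\ref{Wd}), and using $H_{\rm int}\geq0$, we obtain Eq.~(\ref{op}).

\section{Free energy}

We now prove Eq.~(\ref{main}). Ideal gases in $\Lambda$ are bounded by Berezin's inequality \cite{Berezin}: for a dispersion $e(p)$ restricted to $\Lambda$ and a convex $F\geq0$, one has ${\rm Tr}\,F(e_\Lambda)\leq|\Lambda|\int F(e(p))\,\dd^2p/(2\pi)^2$. Together with (\ref{lemB}), it shows that the logarithm of the fermionic partition function is $O(|\Lambda|)$ for all $\mu$ and $T$. This logarithm is superadditive for disjoint boxes, so the limit $P(\mu,T)$ exists. We write $\rho=n_{\rm d}$ and $\tilde f=f+\rho\eB=\sup_{\mu_{\rm d}}(\mu_{\rm d}\rho-P)$.

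\textbf{Input for bosons.} The free energy $f_{\rm hd}(\rho,T;\sigma)$ of hard disks with diameter $\sigma$ is convex in $\rho$, independent of the boundary conditions, and Legendre dual to their pressure $P_{\rm hd}$ \cite{Ruelle}. In our units, Theorem~1 of Ref.~\cite{DMS} and Corollary~1 of Ref.~\cite{MS} state that
\begin{align}
 \label{dms} f_{\rm hd}=f_{\rm id}+\frac{2\pi\rho^2}{L_\sigma}\Bigl(2-\Bigl[1-\frac{\ln L_\sigma}{D}\Bigr]_+^2\Bigr)\Bigl\{1+O\Bigl(\frac{\ln\ln L_\sigma}{\ln L_\sigma}\Bigr)\Bigr\}
\end{align}
as $L_\sigma=-\ln(\rho\sigma^2)\to\infty$, uniformly for $D$ bounded away from zero.

\textbf{Upper bound.} Cut off the bound state $K_0(r)$ between $r=R-1$ and $r=R$. This raises its energy by less than $e^{-R}$. Attach this orbital to each particle of a hard-disk wave function with $\sigma=3R$ in a box shrunk by $R$, and antisymmetrize. Different pairings have disjoint supports, and atoms of different pairs never meet. After normalization the map is therefore an isometry, and the energy is $K$ plus the cutoff energy. Hence
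\begin{align}
 \label{up} \tilde f(\rho,T)\leq f_{\rm hd}(\rho,T;3R)+\rho\,e^{-R}.
\end{align}

\textbf{Bound on the pressure.} Let $T\leq e^{-L/2}$, $\mu_1\leq e^{-L/2}$, and $\mu_2\leq0$. Put $T'=(1+\epsilon)T$, and fix $\tilde\mu$ by
\begin{align}
 \mu'\equiv(1-\alpha)\mu_1+\alpha\mu_2=2(1+\epsilon)\bigl(\tilde\mu+e^{-R/2}\bigr).
\end{align}
We claim that
\begin{align}
 \label{press} (1+\epsilon)P\leq(1-\alpha)P_{\rm hd}(\mu_1,T';9R)+\alpha P_{\rm id}(\mu_2,T')+T^2e^{-L^2}.
\end{align}
For $\mu_1=\mu_2$ the last term carries the additional factor $e^{\mu'/2T'}$.

By the min-max principle, $(1+\epsilon)P$ is at most the pressure of the bracket in (\ref{op}) at temperature $T'$ and dimer chemical potential $\mu'$. On the disk $|r|\leq R$ the zero-range interaction adds one dimension to the Dirichlet form domain. The internal levels therefore satisfy $e_0\geq0$ and $e_j\geq2+2\lambda_j$ for $j\geq1$, where $\lambda_j$ are the Dirichlet eigenvalues of the disk.

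We treat internally excited bosons as separate species and drop all hard-core constraints that involve them. Their dispersion is at least $p^2/4$, so their pressure is $\lesssim R^2T^3e^{(\mu'-2)/T'}$. The fermionic atoms contribute $\lesssim T^2\kappa^{-1}e^{(\mu'/2-\kappa)/T'}$. For the $N_{\rm d}$ bosons in the lowest internal level we write
\begin{align}
 K-\frac\alpha2K_>-\mu'N_{\rm d}=(1-\alpha)\bigl(K-\mu_1N_{\rm d}\bigr)+\alpha\Bigl(K-\frac12K_>-\mu_2N_{\rm d}\Bigr)
\end{align}
and use the convexity of $A\mapsto\ln{\rm Tr}\,e^{-A}$. The first bracket gives $P_{\rm hd}$. In the second we drop the hard core, which gives at most $P_{\rm id}(\mu_2,T')+CT^2e^{(\mu_2-p_*^2/4)/T'}$. The three gaps $2$, $\kappa$, and $p_*^2/4$ exceed $e^{-7\sqrt L}$, which is much larger than $e^{-L/2}$. This proves (\ref{press}).

\textbf{Lower bound.} Now let $L=-\ln\rho$ and $D\geq D_0$, so that $T\lesssim\rho$. Choose $\mu_1$ and $\mu_2$ as chemical potentials of the hard-disk gas and the ideal gas at $(\rho,T')$. They are admissible: $\mu_2<0$, and convexity and (\ref{dms}) give $\mu_1\leq[f_{\rm hd}(2\rho)-f_{\rm hd}(\rho)]/\rho\lesssim\rho$. Inserting (\ref{press}) into $\tilde f\geq2\tilde\mu\rho-P$ yields
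\begin{align}
 \label{low} (1+\epsilon)\tilde f(\rho,T)\geq f_{\rm id}(\rho,T')+(1-\alpha)\bigl[f_{\rm hd}(\rho,T';9R)-f_{\rm id}(\rho,T')\bigr]-C\epsilon\rho^2 .
\end{align}
Both $f_{\rm id}$ and $T\partial_Tf_{\rm id}$ are $O(T^2)$, so replacing $T'$ by $T$ and $1+\epsilon$ by 1 costs $O(\rho^2L^{-4})$. For $\sigma=3R$ and $\sigma=9R$ we have $L_\sigma=L-O(\ln L)$. The factor $1-\alpha$ multiplies only the interaction term, and $\alpha\ll\ln\ln L/\ln L$. Thus (\ref{dms}), (\ref{up}), and (\ref{low}) prove Eq.~(\ref{main}).

\textbf{Low temperatures.} By convexity, $\mu_{\rm d}$ lies between the difference quotients of $\tilde f$ taken from $\rho$ to $(1\pm t)\rho$. For fixed $0<t<1$ and $D/\ln L\to\infty$, the interaction term is $(2\pi\rho^2/L)(1+o(1))$, while $\partial_\rho f_{\rm id}=T\ln(1-e^{-D})=o(\rho/L)$ on this interval. Letting $t\to0$ afterwards gives $\mu_{\rm d}=(4\pi\rho/L)(1+o(1))$. With $\varepsilon_{\rm F}=4\pi\rho$ this is Eq.~(\ref{TF}).

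\section{Height and position of the density maximum}

We finally prove Eq.~(\ref{shape}). Let $L_T=\ln(\beta\eB)\to\infty$ and $Y=e^{-\beta\eB/2}\,n/n_0$. We have $n\lambda_T^2=4D$, $e^{\beta\mu}=e^{(\nu-\beta\eB)/2}$, and $L=\ln(\pi\beta\eB/D)$. For $\mu\leq0$ it follows that
\begin{align}
 \label{Y} Y=2De^{-\nu/2}\bigl[1+O(e^{\beta\mu})\bigr].
\end{align}
The function $\mathcal F(D)=\beta\lambda_{\rm d}^2\tilde f$ is convex with slope $\nu$.

\textbf{Bounded $\nu$.} For $D=yL_T/2$ with fixed $y>0$, Eq.~(\ref{main}) gives $\mathcal F/L_T\to y^2/4$. By convexity the slopes converge as well, so $\nu\to y$. Since $D$ is nonnegative and increases with $\nu$, we find $D/L_T\to[\nu]_+/2$, uniformly on bounded intervals. Together with (\ref{Y}) this is Eq.~(\ref{shape}) on such intervals. It remains to bound the tails.

\textbf{Negative $\nu$.} We use (\ref{press}) with the parameter $L_T$ in place of $L$ and with $\mu_1=\mu_2$, so that $\mu'/T'=\nu+o(1)$. Since $P_{\rm hd}\leq P_{\rm id}$, we get $P\lesssim T^2e^{\nu/2}$ for $\nu\leq-1$. Convexity and $P\geq0$ give $n(\nu)\leq2\beta P(\nu+1)$. Hence $Y\lesssim1$ for $\nu\leq-2$.

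\textbf{Large $\nu$ at low density.} Fix a small $\rho_*$ such that the relative error in (\ref{main}) is below $1/10$ for $\rho\leq\rho_*$ and $D\geq1$. For $\rho\leq\rho_*$ and $D\geq L_T$ we have $L\leq L_T$, and
\begin{align}
 \nu\geq\frac{\mathcal F(D)-\mathcal F(D/4)}{3D/4}\geq\frac{cD}{L}-\frac CD .
\end{align}
At $\rho=\rho_*$ the right-hand side exceeds $c_1\beta\eB$ for some constant $0<c_1<1$. In the range $1\leq\nu\leq c_1\beta\eB$ we therefore have $\rho\leq\rho_*$ and $D\lesssim\nu L_T$. This gives $Y/L_T\lesssim\nu e^{-\nu/2}$.

\textbf{Higher densities.} By (\ref{lemB}) and scaling, $P\lesssim\eB^2$ whenever $\mu,T\leq\eB$. The pressure increases with $\eB$, so we may replace $\eB$ by $\eB+[\mu]_+$ to obtain $P\lesssim(\eB+[\mu]_+)^2$ for all $\mu$. Convexity then gives $n\lesssim\eB+[\mu]_+$. On the other hand, $n_0\gtrsim Te^{\beta\mu}$ for $\mu\leq0$ and $n_0\gtrsim T+\mu$ for $\mu\geq0$. For $\nu\geq c_1\beta\eB$ it follows that $Y\lesssim\beta\eB\,e^{-c_1\beta\eB/2}\to0$.

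The convergence in Eq.~(\ref{shape}) is therefore uniform on the real line. The limit function has its only maximum, of height $2/e$, at $\nu=2$. This proves Eq.~(\ref{peak}).

\end{document}
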